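# A short proof of the Foss–Konstantopoulos–Pyatkin theorem on the corners of a last passage constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Give each edge of the complete directed graph on $\mathbb Z$ weight $1$ with probability $p$ and weight $x$ otherwise. Foss, Konstantopoulos and Pyatkin determined the points at which the last passage constant is not differentiable in $x$. We give a short, self-contained proof of their theorem. The main idea is to choose a height function first and read the edge weights off from it. One sawtooth-shaped height function then produces every corner below $1$, and the relevant paths are optimal by a telescoping sum.

## 1. Introduction

Fix $0<p<1$ and put $q=1-p$. Independently colour each edge $(i,j)$, where $i<j$ are integers, *blue* with probability $p$ and *red* with probability $q$. Blue edges weigh $1$ and red edges weigh $x\in\mathbb R$. A *path* $\pi$ is a finite increasing sequence of integers. If it has $B(\pi)$ blue and $R(\pi)$ red edges, its weight is $B(\pi)+xR(\pi)$.

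Let $W_{u,v}(x)$ be the largest weight of a path from $u$ to $v$, and call a path attaining it a *geodesic*. The colouring is ergodic under translation, $W$ is superadditive, and $|W_{0,n}(x)|\le n\max(1,|x|)$. By Kingman's theorem [6], the limit
$$C_p(x)=\lim_{n\to\infty}\frac{W_{0,n}(x)}{n}$$
exists almost surely and is deterministic.

**Theorem** (Foss, Konstantopoulos and Pyatkin [5, Theorem 3]). *For every $0<p<1$, the function $C_p$ fails to be differentiable at $x$ if and only if $x$ is a nonpositive rational, or $x=k$ or $x=1/k$ for an integer $k\ge2$.*

### Previous work

The only complete proof I know of is the original one [5]. The survey [4] gives an outline of the results of [5]. Later papers on the model treat perfect simulation of the constant [3], and its monotonicity, continuity and analyticity in the probabilities of the atoms [9].

We keep the overall plan of [5]: cut geodesics at special vertices called posts, relate corners to ties between geodesics, and treat $x>1$ by scaling. Posts, also called skeleton points, come from [1, 2]. The link between corners and ties also appears in first passage percolation [7, 8].

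### What is new

The statement is unchanged, but each of the three substantial parts of its proof is replaced by a shorter argument. Result numbers below refer to the arXiv version of [5].

1. **Constructing ties.** This is the main simplification. In [5] there are four constructions: for $0$, for $1/k$, for negative integers, and for the other negative rationals (Lemma 5 and Propositions 6, 8, 9). The last uses balanced Sturmian words, four families of edges, and a case analysis in four claims to prove optimality. Lemma 1 below covers all cases with one periodic construction. It certifies optimality by a potential, as in the classical duality for shortest paths, and the colouring is defined so that the certificate holds.

2. **Excluding ties.** In [5] this rests on a structural description of geodesics and a bijection between the gaps of one geodesic and the blue edges of another (Lemmas 6–10). Lemma 2 below keeps two detour comparisons from that argument and needs only one injection.

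3. **Passing to the limit.** In [5] this uses a regeneration theorem and a description of the graphs that can occur between consecutive posts (Lemma 1 and Propositions 1, 2, 4). Each construction must then be shown to be such a graph. Lemma 3 below uses only the ergodic theorem, and our construction may contain further posts.

No result of [5] is used. Beyond the definition of $C_p$, we use only bounded convergence and Birkhoff's theorem: the averages of a bounded stationary ergodic sequence converge almost surely to its mean.

## 2. Ties

This section is deterministic. A *tie at $x$* is a pair of geodesics with the same endpoints and different numbers of red edges. Let
$$K=\{a/b:\ a,b\in\mathbb Z,\ \ a\le 1\le b,\ \ a<b\}.$$
Thus $K$ consists of the nonpositive rationals and $\frac12,\frac13,\frac14,\dots$

**Lemma 1.** *For every $x\in K$ there are an integer $n$ and a colouring of the edges within $[0,n]$ that has a tie at $x$ from $0$ to $n$, and in which all edges $(0,j)$ and $(i,n)$ are blue.*

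*Proof.* Write $x=a/b$ as in the definition of $K$. A *ramp* is a run of $|a|b$ steps of size $+1$; it is empty if $a=0$. Let $0=h_0,h_1,\dots,h_n$ be the walk on $\mathbb Z$ whose successive steps are
$$b,\ \ \text{ramp},\ \ \underbrace{a,\ \text{ramp},\ \ a,\ \text{ramp},\ \ \dots,\ \ a,\ \text{ramp}}_{b\text{ copies of }(a,\ \text{ramp})},\ \ b .$$
Call the $b$ steps that separate the ramps *$a$-steps*, and call $h_j-h_i$ the *rise* of the edge $(i,j)$. **Colour an edge blue if and only if its rise is at least $b$.**

An $a$-step and a ramp together contribute $a+|a|b\ge0$. Pairing each $a$-step with the ramp before it gives $h_j-h_0\ge b$ for all $j>0$. Pairing it with the ramp after it gives $h_n-h_i\ge b$ for all $i<n$. So all edges $(0,j)$ and $(i,n)$ are blue.

Moreover, every edge $(i,j)$ has rise at least $a$. For $a=1$ this is clear. For $a\le0$, pair each $a$-step between $i$ and $j$, except the first, with the ramp before it. Hence, for edges of either colour,
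$$\text{weight of }(i,j)\ \le\ \frac{h_j-h_i}{b}.$$
Equality holds when the rise is $b$ (a blue edge) or $a$ (a red edge, since $a<b$). Summing along a path, we see that every path from $0$ to $n$ weighs at most $h_n/b$, and that any such path whose rises all lie in $\{a,b\}$ is a geodesic. Here are two of them.

* Take the first step, the last step and all the $a$-steps, and cross each ramp in $|a|$ edges of rise $b$. This geodesic has $b\ge1$ red edges.

* Between times $1$ and $n-1$ the walk goes from $b$ to $h_{n-1}=b+(b+1)|a|b+ab$, a positive multiple of $b$. Since $a\le1$, it climbs by at most $1$ at each of these steps. It therefore hits all the levels $b,2b,\dots,h_{n-1}$, and their first hitting times are increasing. These times, preceded by $0$ and followed by $n$, form a path with all rises equal to $b$. This geodesic has no red edge. ∎

*Example.* For $x=-1/2$ the walk is as follows.

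| $i$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $h_i$ | 0 | 2 | 3 | 4 | 3 | 4 | 5 | 4 | 5 | 6 | 8 |

The first geodesic is $(0,1,3,4,6,7,9,10)$, with five blue and two red edges. The second is $(0,1,3,9,10)$, with four blue edges. Both weigh $h_{10}/2=4$.

**Lemma 2.** *If $x\le1$ and some colouring has a tie at $x$, then $x\in K$.*

*Proof.* At $x=1$ the only geodesic is the path visiting every vertex between its endpoints, so $x<1$.

Choose a tie $\pi,\pi'$ from $u$ to $v$ with $v-u$ minimal. The two paths share no vertex other than $u$ and $v$. Otherwise, cutting at a shared vertex would give two shorter pairs of geodesics, and at least one pair would be a tie. Put
$$a=B(\pi)-B(\pi'),\qquad b=R(\pi')-R(\pi),$$
naming the paths so that $b\ge1$. Their weights are equal, so $x=a/b$, and hence $a<b$. It remains to show that $a\le1$. This is clear if $x\le0$, so assume $0<x<1$.

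Let $Z$ be the set of left endpoints, other than $u$, of the blue edges of $\pi$. No $z\in Z$ lies on $\pi'$, so some edge $(i,j)$ of $\pi'$ jumps over it: $i<z<j$.

* This edge is blue. Indeed, it is at least as heavy as the detour $(i,z,j)$, which weighs at least $2x>x$.
* It cannot jump over two points $z<z'$ of $Z$. Otherwise the blue edge $(z,y)$ of $\pi$ would satisfy $y\le z'<j$, and the detour $(i,z,y,j)$ would weigh more than $1$.

So $Z$ injects into the set of blue edges of $\pi'$. Therefore $B(\pi)-1\le|Z|\le B(\pi')$, that is, $a\le1$. ∎

## 3. From ties to corners

For a convex function $g$, write $Jg(x)=g'(x+)-g'(x-)\ge0$. Then $g$ is differentiable at $x$ exactly when $Jg(x)=0$.

The function $W_{u,v}$ is the maximum of finitely many affine functions, with slopes $R(\pi)\in[0,v-u]$. So it is convex and $(v-u)$-Lipschitz. Its right and left derivatives at $x$ are the largest and smallest values of $R(\pi)$ among geodesics. Hence
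$$JW_{u,v}(x)>0\iff\text{there is a tie at $x$ from $u$ to $v$.}\tag{1}$$

Call $s\in\mathbb Z$ a *post* if both of the following events occur:

* $A_s^-$: every $i<s$ has a blue edge to some vertex of $(i,s]$;
* $A_s^+$: every $j>s$ has a blue edge from some vertex of $[s,j)$.

The conditions for the various $i$ and $j$ involve disjoint sets of edges. So $s$ is a post with probability $\prod_{k\ge1}(1-q^k)^2>0$. By ergodicity, the set of posts is almost surely unbounded in both directions.

If $s$ is a post and $i<s<j$, iterating the two conditions gives blue paths from $i$ to $s$ and from $s$ to $j$. Together they weigh at least $2$. So for $x<2$ no geodesic jumps over a post, and
$$W_{u,v}=W_{u,s}+W_{s,v}\quad\text{on }(-\infty,2),\qquad\text{whenever $u<s<v$ and $s$ is a post.}\tag{2}$$

Now spread the weight of each block between consecutive posts evenly over that block. For $i\in\mathbb Z$, let $\sigma\le i<\tau$ be the consecutive posts around $i$, and set
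$$f_i=\frac{W_{\sigma,\tau}}{\tau-\sigma}.$$
Each $f_i$ is convex and $1$-Lipschitz, with $f_i(1)=1$. The definition commutes with translations, so for each $x$ the sequence $(f_i(x))_{i\in\mathbb Z}$ is bounded, stationary and ergodic. By (2),
$$W_{s,t}=f_s+\dots+f_{t-1}\quad\text{on }(-\infty,2),\qquad\text{for all posts }s<t.\tag{3}$$

**Lemma 3.** *For $x<2$ we have $C_p(x)=\mathbb E f_0(x)$ and $JC_p(x)=\mathbb E\,Jf_0(x)$.*

*Proof.* Let $s$ be the first positive post. By (2) and (3), for every post $t>s$,
$$W_{0,t}(x)=W_{0,s}(x)+f_s(x)+\dots+f_{t-1}(x).$$
Divide by $t$ and let $t\to\infty$ along the posts. Birkhoff's theorem gives the first formula. The difference quotients of $f_0$ are bounded by $1$, so by bounded convergence both one-sided derivatives commute with the expectation. This gives the second formula. ∎

## 4. Proof of the theorem

**Case $x\le1$, $x\notin K$.** By Lemma 2 and (1), $Jf_0(x)=0$ almost surely. By Lemma 3, $C_p$ is differentiable at $x$.

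**Case $x\in K$.** Let $G$ be the event that the edges within $[0,n]$ are coloured as in Lemma 1. The events $A_0^-$, $G$ and $A_n^+$ have positive probability and involve disjoint sets of edges. So their intersection $E$ has positive probability.

On $E$, both $0$ and $n$ are posts. Indeed, the condition in $A_0^+$ holds for $j\le n$ because $(0,j)$ is blue, and for $j>n$ because of $A_n^+$. The event $A_n^-$ holds symmetrically. So by (3), (1) and Lemma 1,
$$Jf_0(x)+\dots+Jf_{n-1}(x)=JW_{0,n}(x)>0\quad\text{on }E.$$
The left side is always nonnegative. By stationarity and Lemma 3, its expectation is $n\,JC_p(x)$. Hence $JC_p(x)>0$.

**Case $x>1$.** Dividing all weights by $x$ and exchanging the colours gives $C_p(x)=x\,C_q(1/x)$. So $C_p$ is nondifferentiable at $x$ exactly when $C_q$ is nondifferentiable at $1/x$. By the first two cases applied to $q$, this happens exactly when $1/x\in K$, that is, when $x$ is an integer $k\ge2$. ∎

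**Remark.** The abstract of [5] also states that $C_p$ is convex and strictly increasing, and both facts follow at once. It is convex and nondecreasing, being the pointwise limit of the functions $\mathbb E W_{0,n}/n$. If it were not strictly increasing, it would be constant on a half-line $(-\infty,x_0]$. This is impossible, because it has a corner at every negative rational.
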